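\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\LARGE\bf Charge Quantisation and the\\[6pt] Dualities of Type 0 Strings}
\vskip 0.8cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Type 0A string theory has been conjectured to be M-theory on a circle
with antiperiodic fermions. We test this using only quantised data:
Dirac pairings, the numbers of strings created when branes cross, and
statistics. The first two admit exactly one identification of charges.
It forces the circle to be antiperiodic, and makes the Type 0A string a
membrane that is wrapped twice. It also requires a pair of unlike
D-particles to be a fermion, whereas Gauss' law makes every state of
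D-particles a boson. There is therefore no interpolation between the two
theories along which the string and the untwisted D-branes keep these
quantum numbers. With one further assumption the result extends to other
choices of surviving D-branes, and to Type IIA as the end point. We also
show that no duality of Type 0B can turn the fundamental string into a
different string as long as the R-R fields remain massless.
\end{abstract}

\section{Introduction}

The Type 0A and Type 0B strings \cite{DH} are the orbifolds of Type IIA
and Type IIB by the spacetime fermion number $(-1)^{F^s}$. Their twisted
sector contains a tachyon and a second set of R-R fields, and they have
two kinds of D-branes for each allowed dimension \cite{BG1,KT}. Since
there is no supersymmetry, masses and couplings cannot be extrapolated,
and proposals for their behaviour at strong coupling are hard to test.

Bergman and Gaberdiel \cite{BG} conjectured that Type 0A is M-theory on
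a circle around which fermions are antiperiodic. In their picture the
untwisted gauge fields stay massless and become the zero modes of
eleven-dimensional supergravity, while the twisted fields acquire a
mass. The lightest Kaluza-Klein fermions are to be bound states of two
unlike D-particles. They also inferred that Type 0B has an $SL(2,\Z)$
duality.

The conjecture was applied to flux backgrounds in \cite{CG,RT}, and it
was noted in \cite{RT} that a factor of two in the relation between
radius and coupling could not be decided. Banks and Motl \cite{BM} found
that the corresponding matrix model has no Lorentz invariant limit.
Recently Baykara, Dudas and Vafa \cite{BDV} gave three arguments against
the conjecture, based on a comparison of two orbifolds of Type IIA, on a
discrete holonomy in nine dimensions, and on the Casimir energy of a
wrapped membrane. These arguments make the conjecture implausible, but
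they do not exhibit a quantised quantity that differs on the two sides.
The same authors proposed that Type 0A is instead M-theory on a wedge of
two circles, that tachyon condensation turns it into Type IIA, and that
Type 0B has the duality group $\Gamma_0(2)$ at vanishing tachyon. These
proposals have been developed in \cite{wedge,Kamal,KKW}.
\smallskip

In this paper we compare the two ends of such a duality by means of
integers that can be computed reliably at each end. These are the Dirac
pairings of the branes, the numbers of strings that are created when
they cross, and the eigenvalue of a rotation by $2\pi$. We assume only
that the string, and the D-branes that are neutral under the massive
fields, can be followed from one end to the other without a jump in
these numbers. The precise conditions are given in section~3.2. We make
no assumption about masses, about the tachyon, or about the way in which
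the twisted fields become massive.

For the scenario of \cite{BG} the first two sets of integers lead to the
equation
\be
\label{intro}
 k\, n^2 = 2\,,
\ee
where $k$ is the number of times the membrane that describes the Type 0A
string winds around the circle, and $n$ is the membrane charge of a pair
of unlike D2-branes. The identification made in \cite{BG} has $k=1$ and
is thus impossible. The only solution is $k=2$, $n=1$. It fixes all the
other charges, and it implies that the circle is antiperiodic. It also
gives a pair of unlike D-particles half a unit of momentum, so that the
pair has to be a fermion. We show that it is a boson. The conjecture is
therefore false as a statement about a continuous interpolation,
whatever identification of charges is used.

The method also constrains the newer proposals. If the membrane and the
wrapped five-brane are to arise from Type 0A D-branes, no choice of
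surviving R-R fields leads continuously to M-theory on a circle with
either spin structure, and in particular none leads to Type IIA. In Type
0B, neither $SL(2,\Z)$ nor $\Gamma_0(2)$ can act on the full set of
massless gauge fields.
\smallskip

Section~2 contains the computation of the integers in Type 0A. In
section~3 we compute them in M-theory and solve the matching conditions,
and in section~4 we determine the statistics of D-particles and obtain
the contradiction. Tachyon condensation and Type 0B are treated in
section~5. Section~6 discusses what is left open.

\section{Type 0 branes}

The techniques of this section are standard. We go through them because
everything that follows depends on a factor of two.

\subsection{Open strings}

Type 0A (0B) has branes D$p^+$ and D$p^-$ for even (odd) $p$. The label
is the sign with which the left- and right-moving world-sheet
supercurrents are glued at the boundary. The quantum symmetry of the
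orbifold, $Q=(-1)^{F_R}$, exchanges the two, and we define D$p^-$ to be
the image of D$p^+$ under $Q$. The pair D$p^+ +{}$D$p^-$ then couples
only to untwisted fields. A general D$p$-brane charge is a vector
$x=(x_+,x_-)\in\Z^2$.

We shall use the following result of the boundary state analysis
\cite{BG1,KT,BG}. The open strings between branes with equal labels form
the GSO-projected NS sector of the corresponding Type II configuration,
and those between branes with opposite labels form its GSO-projected R
sector. The annulus amplitude between two pairs is therefore exactly
twice that between two Type II branes. Correspondingly \cite{KT}, the
tension of a single brane is
\be
\label{tension}
 T_{p^\pm}=\frac{1}{\sqrt2}\,\frac{1}{(2\pi)^p\, g\,\alpha'^{(p+1)/2}}\,,
 \qquad\text{where}\qquad 2\kappa_{10}^2=(2\pi)^7g^2\alpha'^4\,.
\ee

\subsection{Dirac pairing and string creation}

Consider a D$p$-brane and a D$q$-brane that are orthogonal and have no
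spatial direction in common. Let $d=p+q$ be $6$ or $8$, and let
$r\in\mathbb{R}^{9-d}$ be their separation. At $r=0$ the NS ground state
has $\alpha'm^2=(d-4)/8>0$, and all excited R states are massive as
well. The only modes whose frequency can vanish are the R ground states.
After the GSO projection these form a Weyl spinor of $SO(1,9-d)$, that
is two complex fermions for $d=6$ and one for $d=8$. Their Hamiltonians
are
\be
\label{ham}
 H_{d=6}=\pm\frac{1}{2\pi\alpha'}\,\chi^\dagger (r\cdot\sigma)\chi\,,
 \qquad
 H_{d=8}=\pm\frac{r}{2\pi\alpha'}\,\chi^\dagger\chi\,.
\ee

For $d=6$ the Dirac pairing of the two branes is the first Chern number
of the bundle of open string vacua over the sphere $|r|=\text{const}$.
(This is the Berry phase form of the open string index of \cite{DF}.)
Modes that are massive at $r=0$ do not contribute, since their vacuum
bundle extends over the ball. The vacuum of $H_{d=6}$ fills the lower
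eigenstate of $r\cdot\sigma$, whose Berry connection is a monopole of
unit charge. The pairing is thus $\pm1$ if the R sector is present, and
zero otherwise.

For $d=8$ the single level of $H_{d=8}$ passes through zero when the
branes cross. The vacuum on one side then evolves into a state with one
stretched fundamental string on the other \cite{creation}. Again this
happens precisely if the R sector is present.

Both effects therefore occur between unlike branes, with the same
strength as in Type II, and neither occurs between like branes. The
contributions of $(+,-)$ and $(-,+)$ have the same sign because $Q$
exchanges them. Let us define
\be
\label{form}
 x\cdot y = x_+y_-+x_-y_+\,.
\ee
Then, up to overall signs that depend on the orientations, the Dirac
pairing of a D$p$-brane of charge $x$ with a D$(6-p)$-brane of charge
$y$ is $x\cdot y$, and the crossing of a D$p$-brane of charge $x$ with a
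D$(8-p)$-brane of charge $y$ creates $x\cdot y$ fundamental strings. The
important property of (\ref{form}) is that it is even,
\be
 x\cdot x=2x_+x_-\in 2\Z\,,
\ee
whereas the corresponding number for a Type II brane is $1$.

There are two simple checks. For $p=3$, (\ref{form}) says that D3$^+$
and D3$^-$ are electric and magnetic sources of one unconstrained
4-form, as found in \cite{KT}. Secondly, Type II on an antiperiodic
circle is T-dual to Type 0 on a circle with holonomy $Q$ \cite{BG}. A
Type 0 brane that wraps this circle closes only after two turns, and so
has charge $(1,1)$, while a brane at a point on it can have charge
$(1,0)$; see \cite{Imamura}. Their pairing is $1$, as T-duality
requires.

\section{From Type 0A to M-theory}

\subsection{M-theory on a circle}

Let us now compute the same numbers for M-theory on a large circle of
radius $R$.\footnote{$R$ is the radius of the circle itself. In the
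orbifold notation of \cite{BG} it is $R^{(M)}/2$.} We denote by $k$ the
winding number of a wrapped membrane, by $n_0/R$ the momentum along the
circle, by $n_2$ the number of transverse membranes, by $n_4$ the
winding number of a wrapped five-brane, and by $n_6$ the Kaluza-Klein
monopole number. The charges $k,n_2,n_4,n_6$ are integers. For periodic
fermions so is $n_0$. For antiperiodic fermions a translation by
$2\pi R$ equals a rotation by $2\pi$, and hence every state satisfies
\be
\label{spincharge}
 n_0\in\tfrac12\Z\,,\qquad e^{2\pi iJ}=e^{2\pi i n_0}\,,
\ee
where $J$ generates the rotations in any non-compact plane.

The membrane and the five-brane have unit Dirac pairing, as do the unit
of momentum and the unit monopole. The pairings are thus $n_2n_4$ and
$n_0n_6$. String creation is governed by the equation of motion of the
3-form. If the fluxes are normalised so that a single brane is the
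source of one unit, this reads \cite{flux}
\be
\label{eom}
 dG_7=\tfrac12\, G_4\wedge G_4\,,
\ee
up to a sign convention and a curvature term that plays no role for the
flat branes considered here. Let $\eta$ be the connection form of the
circle bundle, with $\oint\eta=1$ and $d\eta=f_2$, and write
$G_4=f_4+\eta\wedge h_3$ and $G_7=h_7+\eta\wedge f_6$. The fluxes of
$h_7,f_6,f_4,f_2$ measure $k,n_2,n_4,n_6$, respectively. The part of
(\ref{eom}) that does not contain $\eta$ is
\be
 dh_7=\tfrac12\, f_4\wedge f_4-f_2\wedge f_6\,.
\ee
When two branes cross, the integral of the product of their fluxes
changes by the product of their charges. The crossing of two wrapped
five-branes therefore creates $n_4n_4'$ wrapped membranes, and that of a
membrane and a monopole creates $n_2n_6$. These numbers do not depend on
the spin structure. For the periodic circle they are the familiar
numbers of Type IIA.

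\subsection{Interpolations}

By an interpolation we mean a family of ten-dimensional backgrounds that
starts at weakly coupled Type 0A and ends at M-theory on a circle. As in
\cite{BG}, the parameter of the family need not be a flat direction.
Only one of the two R-R fields of each degree can be massless at the
end. Let $w\in\Z^2$ be the primitive charge vector of the branes that do
not couple to the other one. We take $w$ to be the same for all $p$,
since a D$p$-brane of charge $w$ with world-volume flux carries
D$(p-2)$-brane charge $w$. We call the interpolation {\em continuous} if
the following conditions hold.
\begin{enumerate}
\item[({\bf a})] The fundamental string, and the D$p$-branes of charge
 $w$ with $p=0,2,4,6$, can be followed through the family. They become
 M-theory objects with non-zero charges $k$ and $n_p$, respectively.
\item[({\bf b})] The Dirac pairings of these D-branes, and the numbers
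 of fundamental strings created when they cross, do not change.
\item[({\bf c})] The eigenvalue of $e^{2\pi iJ}$ on a D-particle state
 of charge $w$ does not change.
\end{enumerate}
Condition ({\bf a}) says that objects which are neutral under the
massive fields are neither confined nor screened. They may decay, in
which case the conditions refer to their decay products taken together.
Conditions ({\bf b}) and ({\bf c}) say that discrete quantum numbers do
not jump. Nothing is required of the other D-branes or of the NS5-brane.

This is the sense in which Type IIA is M-theory on the periodic circle.
It is also what is needed in order to identify D-particle states with
Kaluza-Klein modes, as is done in \cite{BG}. In that conjecture the
massive fields are the twisted ones, so that $w=(1,1)$.

\subsection{The dictionary}

Let $\nu=|w\cdot w|$, and let $k$ and $n_p$ stand for absolute values.
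We apply ({\bf b}) to the two Dirac pairings, D0--D6 and D2--D4, and to
the two crossings, D4--D4 and D2--D6. In Type 0A each of the four
numbers is $\nu$. One fundamental string counts as $k$ wrapped
membranes, and so we obtain
\be
\label{match}
 n_0n_6=\nu\,,\qquad n_2n_4=\nu\,,\qquad
 n_4^2=\nu k\,,\qquad n_2n_6=\nu k\,.
\ee
By ({\bf a}) all the charges are non-zero, so $\nu\neq0$. Dividing the
third equation by the second, the fourth by the second, and the fourth
by the first gives
\be
\label{solution}
 n_4=k\,n_2\,,\qquad n_6=k\,n_4\,,\qquad n_0=n_2/k\,,
\ee
and the second equation then becomes
\be
\label{key}
 k\,n_2^2=\nu\,.
\ee

Now take $w=(1,1)$, so that $\nu=2$. Since $k$ and $n_2$ are positive
integers, (\ref{key}) has exactly one solution, and therefore
\be
\label{dictionary}
 k=2\,,\qquad (n_0,n_2,n_4,n_6)=(\tfrac12,1,2,4)\,.
\ee
This has three consequences, none of which uses ({\bf c}).

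First, $n_0$ is not an integer, so the circle must be antiperiodic. The
spin structure proposed in \cite{BG} is thus the only possible one, and
the pair of D-particles must carry the momentum assigned to it there.

Secondly, the string is a doubly wrapped membrane. The relations between
the parameters in \cite{BG} are those of Type IIA on a circle of radius
$R$, and correspond to $k=1$. They would give each pair of D-branes the
charge $n_p=\sqrt2$.

Thirdly, a single NS5-brane has unit Dirac pairing with the string. If
it could be followed with this pairing unchanged, it would become
$1/k=1/2$ of an M5-brane. So there is certainly no interpolation along
which all the neutral branes survive.
\smallskip

The factors in (\ref{dictionary}) can be checked against the classical
tensions. Let $M$ be the Planck mass, with
$2\kappa_{11}^2=(2\pi)^8/M^9$. The membrane, the five-brane and the unit
monopole have tensions $M^3/(2\pi)^2$, $M^6/(2\pi)^5$ and
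$R^2M^9/(2\pi)^6$. Equating $1/(2\pi\alpha')$ with the tension of the
doubly wrapped membrane, and $\kappa_{10}^2$ with
$\kappa_{11}^2/(2\pi R)$, we find
\be
\label{coupling}
 \alpha'=\frac{1}{2M^3R}\,,\qquad g=4\,(MR)^{3/2}\,.
\ee
This is four times the coupling of \cite{BG}, and fixes the
normalisation that was left open in \cite{RT}. Substituting
(\ref{coupling}) into (\ref{tension}) gives
\be
 2\,T_{p^\pm}=\frac{(2R)^{p/2-1}M^{3p/2}}{(2\pi)^p}\,,
\ee
which reproduces (\ref{dictionary}) for all four values of $p$ (see
table~1). The tensions are of course renormalised, and they do not enter
the argument.

\begin{table}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|}\hline
 Type 0A & M-theory & classical tension\\ \hline
 string & membrane wrapped twice & $RM^3/\pi$\\
 D0$^+ +{}$D0$^-$ & half a unit of momentum & $1/(2R)$\\
 D2$^+ +{}$D2$^-$ & one transverse membrane & $M^3/(2\pi)^2$\\
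 D4$^+ +{}$D4$^-$ & five-brane wrapped twice & $2RM^6/(2\pi)^4$\\
 D6$^+ +{}$D6$^-$ & monopole of charge four & $4R^2M^9/(2\pi)^6$\\
 \hline
\end{tabular}
\caption{The only identification of charges compatible with ({\bf a})
and ({\bf b}) for $w=(1,1)$.}
\end{center}
\end{table}

\subsection{The doubly wrapped membrane}

There is a formal explanation of why a solution with $k=2$ exists. It
adapts the double dimensional reduction of \cite{DHIS}, and it is not
needed in the rest of the paper.

A membrane that wraps the antiperiodic circle once has no massless
world-sheet fermions, and so does not resemble the Type 0A string. A
membrane that wraps it twice, over a string world-sheet $\Sigma$, is a
double cover $W$ of $\Sigma\times S^1$ that is connected over each
circle. These covers are labelled by the classes
\be
 a+e\in H^1(\Sigma\times S^1;\Z_2)\,,
\ee
where $e$ is the generator for the circle and $a\in H^1(\Sigma;\Z_2)$ is
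arbitrary. The Green-Schwarz fermions are twisted by the flat real line
bundle with class $e$. On $W$ the class $a+e$ pulls back to zero, so
this is the same as a twist by $a$. The fermions therefore have zero
modes along the doubled circle, and these are the Type IIA Green-Schwarz
fermions on $\Sigma$ with boundary conditions given by $a$. The sum over
covers is then the sum over the sectors of the orbifold by $(-1)^{F^s}$.
This is the Type 0A string, including its twisted sector.

The reduction is not a controlled approximation, because the two sheets
of the membrane coincide and interact strongly. It does indicate that
$k=2$ is a serious candidate. The Casimir energy argument of \cite{BDV},
which concerns odd winding numbers, does not apply to it. To exclude it
we need condition ({\bf c}).

\section{Statistics of D-particles}

According to (\ref{spincharge}) and (\ref{dictionary}), every state of
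the pair D0$^+ +{}$D0$^-$ has to become a fermion. It was argued in
\cite{BG} that fermionic states do arise, from the open strings between
the two D-particles. However, these strings are charged under the
world-line gauge group, and Gauss' law has to be imposed.\footnote{The
quantum mechanics is described in \cite{BM}. D-particles in Type 0
orientifolds have been quantised in a similar way in \cite{DMN,FLLR};
there the space-filling branes supply additional modes.}

Consider any collection of D-particles and anti-D-particles in flat
space, $N_+$ of them with label $+$ and $N_-$ with label $-$. For each
of the $N_+N_-$ unlike pairs, the R ground states give sixteen complex
fermions $\psi_\alpha$ in the spinor representation of $Spin(9)$, with
Hamiltonian
\be
\label{hamD0}
 H=\pm\frac{1}{2\pi\alpha'}\,\psi^\dagger(r\cdot\gamma)\,\psi\,.
\ee
Let $\mathcal N$ be the total occupation number of these modes. The
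rotation generators have no ordering ambiguity, since $Spin(9)$ is
simple. The state with $\mathcal N=0$ is thus a singlet, and each
$\psi^\dagger$ adds a spinor index, so that
\be
\label{rot}
 e^{2\pi iJ}=(-1)^{\mathcal N}\,.
\ee

Let $q$ generate the gauge transformation that multiplies all
Chan-Paton factors with label $+$ by a common phase. It counts the net
number of open strings that run from $+$ to $-$ particles, and on the
modes above it equals $\mathcal N$ up to a constant. The constant is
fixed by separating the particles. The matrix $r\cdot\gamma$ has eight
positive and eight negative eigenvalues, and the state without stretched
strings fills the eight levels of negative energy. Hence
\be
\label{charge}
 q=\mathcal N-8N_+N_-\,.
\ee
As a check, the energy of this state for one pair is
$-8|r|/(2\pi\alpha')=-4|r|/(\pi\alpha')$, which is the short distance
potential obtained from the annulus amplitude in \cite{BG}.

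Since $8N_+N_-$ is even, (\ref{rot}) and (\ref{charge}) give
\be
\label{central}
 e^{2\pi iJ}=(-1)^q\,.
\ee
The remaining degrees of freedom respect this relation. A massive open
string in the R sector is a spinor with $q=\pm1$. Open strings in the NS
sector, which include the position coordinates and the brane-antibrane
tachyons, have integer spin and $q=0$, and so do all closed strings.
Both sides of (\ref{central}) are symmetries, so the relation is not
affected by the interactions.

Gauss' law requires $q=0$.\footnote{A world-line Chern-Simons term would
shift this constraint. Such a term is induced by a Romans mass, and is
absent in the massless theory.} It follows that every state of Type 0A
D-particles, bound or not, is a boson. For a single pair, only the
$\binom{16}{8}$ half-filled states among the $2^{16}$ are physical, and
the fermionic states of \cite{BG} are not among them.
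\smallskip

We can now complete the argument. By ({\bf c}), a state of the pair
D0$^+ +{}$D0$^-$ remains a boson. By ({\bf a}) and ({\bf b}) it ends up
with $n_0=\frac12$. This momentum does not exist on the periodic circle,
and on the antiperiodic circle it is carried only by fermions. We have
thus shown:
\begin{center}
{\bf There is no continuous interpolation from Type 0A to M-theory on a
circle\\ in which the untwisted R-R fields are the ones that stay
massless.}
\end{center}
For this conclusion it is enough that one bosonic state of charge
$(1,1)$ exists, for example two well separated D-particles. It would not
be changed by the discovery of further, fermionic, solitons.

\section{Consequences for other dualities}

\subsection{Tachyon condensation}

The tachyon is odd under $Q$. If it condenses, the surviving R-R fields
need not be the untwisted ones, and we have to consider general $w$.

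In the proposal of \cite{BDV} the end point of the condensation is Type
IIA, with D0$^+$ becoming the Type IIA D-particle and D0$^-$ decoupling.
The extension to higher branes is discussed in \cite{Kamal}. The
simplest possibility is that the D$p^+$ become the Type IIA branes for
all $p$. This is the case $w=(1,0)$. It has $\nu=0$ and is excluded by
(\ref{match}). Indeed D0$^+$ and D6$^+$ are mutually local, whereas the
Type IIA D0- and D6-branes are not.

For other $w$ the equations (\ref{match}) can have solutions with
integer $n_0$. An example is $w=(1,2)$ with $k=1$ and all $n_p=2$. We
shall now show that in every such case some elementary brane of M-theory
has no Type 0A origin. Let us therefore add the condition:
\begin{enumerate}
\item[({\bf d})] A single transverse membrane arises from D2-branes of
 some charge $x$, and a singly wrapped five-brane arises from D4-branes
 of some charge $y$. Their Dirac pairings, with each other and with the
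 branes of charge $w$, do not change.
\end{enumerate}
In M-theory the pairing of a membrane with a five-brane is the product
of their charges. The matrix of pairings between the D2-branes $x,w$ and
the D4-branes $y,w$ therefore has rank one. Since the form (\ref{form})
has determinant $-1$, this gives
\be
 0=\det\begin{pmatrix} x\cdot y & x\cdot w\\ w\cdot y & w\cdot w
 \end{pmatrix}=-\det(x,w)\,\det(y,w)\,.
\ee
As $w$ is primitive, either $x$ or $y$ is an integer multiple of $w$.

Suppose that $y=mw$. Its pairing with the D2-brane of charge $w$ is
$|m|\nu=|m|n_2n_4$ in Type 0A and $n_2$ in M-theory, so $n_4=1$. The
third equation of (\ref{match}) then reads $\nu k=1$, which is
impossible because $\nu$ is even.

Hence $x=mw$, and the same reasoning gives $n_2=1$. From
(\ref{solution}) and (\ref{key}) we then have
\be
 k=\nu\,,\qquad n_0=1/\nu\,.
\ee
Now $\nu$ is a positive even integer and $n_0\in\frac12\Z$. It follows
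that $\nu=2$ and $n_0=\frac12$. So $w=\pm(1,1)$ or $\pm(1,-1)$, and the
circle is antiperiodic. Type IIA is thus excluded by ({\bf a}),
({\bf b}) and ({\bf d}) alone. The antiperiodic circle is excluded by
({\bf c}), since the argument of section~4 covers anti-D-particles as
well. We conclude:
\begin{center}
{\bf For no $w$, and for neither spin structure, is there an
interpolation\\ from Type 0A to M-theory on a circle that satisfies
(a)--(d).}
\end{center}
This does not disprove the description of Type 0A by a wedge of two
circles. It shows that if the tachyon does lead to Type IIA, the Type
IIA branes cannot all be obtained by following Type 0A branes
continuously.

\subsection{Type 0B}

Similar reasoning applies to the self-duality of Type 0B. Suppose that a
duality relates two values of the complex coupling $\tau$, and that both
are joined to weak coupling by paths along which the NS-NS 2-form and
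all R-R fields stay massless, with their quantised couplings unchanged.
Transporting the charges along these paths, we obtain an invertible
linear map of the weak coupling charge lattices that preserves the Dirac
pairing and the brane creation numbers.

Each kind of D-brane has the usual Wess-Zumino coupling to its own R-R
potentials. If the fluxes are labelled by the branes that are their
sources, the Bianchi identities of the 5-forms are therefore (see also
\cite{MO})
\be
\label{bianchi}
 dF_5^\pm=H\wedge F_3^\pm\,.
\ee
A term $F_3^+\wedge F_3^-$ cannot appear, since the theory has a
symmetry that reverses the sign of all R-R fields. Write a five-brane
charge as $v=(m;x)$, where $m$ is the NS5-brane charge and $x\in\Z^2$
the D5-brane charge. By (\ref{bianchi}), the D3-brane charge that is
created when two five-branes cross \cite{HW} is
\be
 [v,v']=m\,x'-m'x\in\Z^2\,.
\ee
The linear map $v'\mapsto[v,v']$ has rank two if $m\neq0$, and rank at
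most one if $m=0$. A duality preserves this rank, and so it maps the
D5-branes, $m=0$, to themselves. The form (\ref{form}) is
non-degenerate, and so the strings whose Dirac pairing with every
D5-brane vanishes are exactly the multiples of the fundamental string.
Hence the duality maps the fundamental string to itself, up to
orientation.

In Type IIB there is only one kind of D3-brane, the rank is one for all
$v\neq0$, and there is no such restriction. In Type 0B the restriction
excludes every transformation $\tau\to(a\tau+b)/(c\tau+d)$ with
$c\neq0$, since these give the fundamental string a D-string charge.
This covers the S-duality of \cite{BG}, and all elements of
$\Gamma_0(2)$ other than the translations of $\tau$ and their negatives.

There is no conflict with the action of $\Gamma_0(2)$ on the truncation
to $Q$-even fields \cite{BDV,KKW}. The transformation of the $Q$-odd
fields was left open in \cite{KKW}, and we see that none exists if they
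have their weak coupling form. In particular, the point $\tau=(1+i)/2$
is fixed by an element of $\Gamma_0(2)$ with $c=2$. If this element is a
symmetry of the full theory, then the massless gauge fields, or their
quantised couplings, must change on every path from that point to weak
coupling.

\section{Conclusions}

The D-brane charges of Type 0 strings form an even lattice, while those
of Type II strings form an odd one. We have seen that this difference is
enough to decide whether Type 0A can be continued to M-theory on a
circle. Dirac pairings and string creation leave a single candidate, in
which the circle is antiperiodic as in \cite{BG} but the string is a
doubly wrapped membrane. That candidate fails because the pair of
D-particles has the wrong statistics. The calculations use only string
perturbation theory at one end and supergravity at the other, and what
is assumed in between is stated in conditions ({\bf a})--({\bf c}). The
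predictions that were drawn from the conjecture, such as a massive
tachyon at strong coupling, therefore need another justification. The
perturbative T-dualities between Type 0 and Type II in nine dimensions
are not affected.

We have not excluded singular transitions, or domain walls that some of
the branes cannot cross. Some hypothesis of the kind we have made is to
be expected, since the cobordism conjecture \cite{MV} predicts a domain
wall between any two theories of quantum gravity. Our results say what
such a transition must do. If it keeps the untwisted gauge fields, then
it must remove the string or one of the untwisted D-branes, or change
one of the integers in (\ref{match}), or reverse the statistics of the
pair of D-particles. In the last case it must also split the fundamental
string into two halves and remove the single NS5-brane. Whether a
transition with these properties exists is an open question.

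\begin{thebibliography}{99}

\bibitem{DH} L.~Dixon and J.~Harvey, Nucl. Phys. {\bf B274} (1986) 93;
N.~Seiberg and E.~Witten, Nucl. Phys. {\bf B276} (1986) 272.

\bibitem{BG1} O.~Bergman and M.R.~Gaberdiel, {\it A non-supersymmetric
open string theory and S-duality}, hep-th/9701137.

\bibitem{KT} I.R.~Klebanov and A.A.~Tseytlin, {\it D-branes and dual
gauge theories in type 0 strings}, hep-th/9811035; {\it A
non-supersymmetric large $N$ CFT from type 0 string theory},
hep-th/9901101.

\bibitem{BG} O.~Bergman and M.R.~Gaberdiel, {\it Dualities of Type 0
strings}, JHEP {\bf 07} (1999) 022, hep-th/9906055.

\bibitem{CG} M.S.~Costa and M.~Gutperle, {\it The Kaluza-Klein Melvin
solution in M-theory}, hep-th/0012072.

\bibitem{RT} J.G.~Russo and A.A.~Tseytlin, {\it Magnetic backgrounds and
tachyonic instabilities in closed superstring theory and M-theory},
hep-th/0104238.

\bibitem{BM} T.~Banks and L.~Motl, {\it A nonsupersymmetric matrix
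orbifold}, hep-th/9910164.

\bibitem{BDV} Z.K.~Baykara, E.~Dudas and C.~Vafa, {\it M-theory on
$S^1\vee S^1$ as Type 0A}, arXiv:2603.13468.

\bibitem{wedge} C.~Altavista, E.~Anastasi, S.~Raucci, A.M.~Uranga and
C.~Wang, arXiv:2603.25786; Z.K.~Baykara, M.~Delgado, E.~Dudas, H.~Parra
De Freitas and C.~Vafa, arXiv:2604.07433; I.~Basile and D.~L\"ust,
arXiv:2606.05287; N.~Cribiori, A.~Makridou and S.~Raucci,
arXiv:2609.20919.

\bibitem{Kamal} A.R.~Kamal, {\it A circle that won't return: the fate of
RR fluxes and D-branes in Type 0A tachyon condensation},
arXiv:2606.26280.

\bibitem{KKW} N.~Kan, M.~Kawahira and H.~Wada, {\it 7-branes and
$\Gamma_0(2)$ duality in Type 0B string theory}, arXiv:2608.16522.

\bibitem{DF} M.R.~Douglas and B.~Fiol, {\it D-branes and discrete
torsion II}, hep-th/9903031.

\bibitem{creation} C.~Bachas, M.R.~Douglas and M.B.~Green,
hep-th/9705074; U.~Danielsson, G.~Ferretti and I.R.~Klebanov,
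hep-th/9705084; O.~Bergman, M.R.~Gaberdiel and G.~Lifschytz,
hep-th/9705130.

\bibitem{Imamura} Y.~Imamura, {\it Branes in type 0/type II duality},
hep-th/9906090.

\bibitem{flux} M.J.~Duff, J.T.~Liu and R.~Minasian, hep-th/9506126;
E.~Witten, {\it On flux quantization in M-theory and the effective
action}, hep-th/9609122.

\bibitem{DHIS} M.J.~Duff, P.S.~Howe, T.~Inami and K.S.~Stelle, Phys.
Lett. {\bf B191} (1987) 70.

\bibitem{DMN} J.R.~David, S.~Minwalla and C.~N\'u\~nez, {\it Fermions in
bosonic string theories}, hep-th/0107165.

\bibitem{FLLR} B.~Fraiman, V.~Larotonda, L.~Lin and S.~Raucci, {\it
Non-supersymmetric dualities beyond the gauge algebra},
arXiv:2606.30712.

\bibitem{MO} P.~Meessen and T.~Ort\'{\i}n, {\it Type 0 T-duality and the
tachyon coupling}, hep-th/0103244.

\bibitem{HW} A.~Hanany and E.~Witten, {\it Type IIB superstrings, BPS
monopoles, and three-dimensional gauge dynamics}, hep-th/9611230.

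\bibitem{MV} J.~McNamara and C.~Vafa, {\it Cobordism classes and the
swampland}, arXiv:1909.10355.

\end{thebibliography}

\end{document}
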